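\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{setspace}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{\bf Definition}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\ \rule{0.5em}{0.5em}}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{Robust prizes under loss aversion: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ryvkin and Wu (2026) show that when contestants are loss averse and their convex effort cost is unknown, a robustly optimal all-pay contest pays the same prize to every rank but the last, with a bottom prize that turns positive under strong loss aversion. We give a short, self-contained proof of their theorem. One chain of inequalities bounds expected expenditure in every symmetric equilibrium, for all prize schedules and all degrees of loss aversion. It rests on two rescalings and requires no classification of equilibria.
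\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}
\label{sec:introduction}

A firm that pays bonuses by rank has to decide how much to leave for its weakest performer. Paying her nothing sharpens incentives. If employees are loss averse, however, a small chance of a bonus can be worse than no chance at all, and some of them will decline to compete. What is the best division of a fixed budget, especially if the firm knows little about the cost of effort?

\citet{RW2026} answer this question for all-pay contests. All ranks but the last should get a common prize, and the last rank should get a strictly positive prize when loss aversion is strong. The hard part of their theorem is an upper bound on expected cost expenditure that holds in \emph{every} symmetric equilibrium. Under strong loss aversion, a better chance of winning can lower utility, so equilibria may have atoms, gaps, and nonparticipants. Their proof, the only earlier one we know of, uses eleven lemmas. It separates moderate from strong loss aversion, partial from full entry, and positive from zero rent, and it examines three types of extreme points of a family of linear programs.

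We prove the full theorem without these distinctions. To see the idea, think of a prize schedule as a stack of two-prize contests. The contest in layer $r$ pays $1+t$ to the top $r$ ranks and $t$ to the others, at a total cost of $r+nt$. We show that a unit of budget spent on any layer buys at most as much expenditure as it does in the optimal contest. Two rescalings deliver this comparison. The first replaces $r$ by $n-1$, because a uniform order statistic is the sample maximum times an independent factor. The same application of Jensen's inequality also covers ties. The second replaces $t$ by its optimal value, using convexity and Bernoulli's inequality. The only information about equilibrium needed for the bound is that agents are indifferent among the actions they use, and that neither staying out nor spending just above zero does better.

The step from expenditure to effort also becomes shorter. In place of an integral representation of concave functions and polynomial computations for the two-agent case, we use a one-line consequence of concavity.

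\paragraph{Related literature}
The model and the theorem are due to \citet{RW2026}. We also keep their overall plan, which is to bound expenditure, exhibit an equilibrium attaining the bound, and check that linear costs are the worst case for that equilibrium. The use of Jensen's inequality for ties and of the deviation to a small positive expenditure comes from their paper as well. Our contribution is the direct proof of the bound and the shorter worst-case argument. None of their results is assumed.

For standard preferences, \citet{BK1998} analyze the equilibria of multi-prize all-pay contests, and \citet{FNS2020} show that punishing only the bottom rank is optimal under convex costs. Preferences here follow \citet{KR2007}; their connection with rank-dependent utility, visible in (\ref{eq:utility}) below, is developed by \citet{MR2016}. \citet{RW2024} study prize design for such agents in tournaments with noise.

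The probabilistic ingredients are classical. The independence of ratios of uniform order statistics can be found in \citet{DN2003}. In the absence of ties, our Lemma \ref{lem:rank} is a form of the known Lorenz ordering of these statistics \citep[see][]{AV1991,Wilfling1996}. In the two-agent case we use Khinchine's decomposition of a nonincreasing density into uniform ones. We include the short arguments for all three.

\bigskip

Section \ref{sec:model} recalls the model, and Section \ref{sec:main} states the theorem. Section \ref{sec:expenditure} solves the problem in terms of expenditure, Section \ref{sec:robust} returns to effort, and Section \ref{sec:conclusions} offers a closing remark. The four lemmas are proved in Appendix \ref{app:proofs}.

\section{The model}
\label{sec:model}

Each of $n\ge2$ identical agents either stays out, for a utility of zero, or enters and chooses a cost expenditure $x\ge0$ without observing the others' decisions. Expenditure $x$ produces effort $q(x)$, where $q$ is the inverse of the cost function. Since $q$ is strictly increasing, the game can be described in terms of expenditure alone. Entrants are ranked by expenditure, ahead of all nonparticipants, and ties are broken uniformly at random.

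An entrant ranked $r$ is paid $v_r$. A prize schedule ${\bf v}$ satisfies $v_1\ge\cdots\ge v_n\ge0$, $v_1>v_n$, and $\sum_rv_r=1$. With $d_r=v_r-v_{r+1}$, the budget constraint reads
\begin{align}
\label{eq:budget}
\sum_{r<n}rd_r+nv_n=1.
\end{align}

A strategy $\sigma$ is a distribution over actions, where staying out counts as an action below all expenditures. Suppose an agent's rivals use $\sigma$, and let $p_r(x)$ be her probability of rank $r$ if she spends $x$. Her reference point acclimates to the action she actually takes, and her utility is
\[
u(x)=\sum_rp_r(x)v_r-x-\theta\sum_{s<r}p_s(x)p_r(x)(v_s-v_r),
\]
where $\theta\ge0$ measures loss aversion. Let $Y_r(x)=\sum_{s>r}p_s(x)$ be her probability of \emph{missing} the top $r$ ranks; it is nonincreasing in $x$. The differential $d_r$ has weight $1-Y_r$ in the first sum and $Y_r(1-Y_r)$ in the second, so
\begin{align}
\label{eq:utility}
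u(x)=v_n+\sum_{r<n}d_r\,\ell(Y_r(x))-x,\qquad\text{where }\ell(y)=(1-y)(1-\theta y).
\end{align}
The function $\ell$ is convex, with $\ell(0)=1$ and $\ell(1)=0$.

\begin{definition}
A strategy $\sigma$ is a symmetric \emph{equilibrium} (realization-acclimating mixed CPE) if there is a $\bar u$ such that, against $\sigma$, every action yields at most $\bar u$ and every action in the support of $\sigma$ yields $\bar u$.
\end{definition}

The option to stay out implies $\bar u\ge0$. Let $\mathcal E({\bf v})$ be the set of symmetric equilibria, and let $X_\sigma$ be an agent's expenditure under $\sigma$, set to zero if she stays out. As $\ell\le1$ on $[0,1]$, we have $X_\sigma\le v_1\le1$ in equilibrium.

For a given $A>0$, the principal knows only that $q$ lies in the set $\mathcal Q_A$ of strictly increasing, concave functions on $[0,1]$ with $q(0)=0$ and $\int_0^1q(x)\dd x\ge A$. Among schedules with $\mathcal E({\bf v})\ne\varnothing$, she maximizes
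\begin{align}
\label{eq:W}
W({\bf v})=\inf_{q\in\mathcal Q_A}\ \sup_{\sigma\in\mathcal E({\bf v})}\E[q(X_\sigma)].
\end{align}

\section{Optimal prizes: main result}
\label{sec:main}

Let $y^*$ be the minimizer of $\ell$ on $[0,1]$, and let $m=-\ell(y^*)$. Explicitly,
\[
y^*=1,\quad m=0\quad\text{if }\theta\le1;\qquad
y^*=\frac{\theta+1}{2\theta},\quad m=\frac{(\theta-1)^2}{4\theta}\quad\text{if }\theta>1.
\]
Thus, $\ell$ is strictly decreasing on $[0,y^*]$ and nondecreasing on $[y^*,1]$. For $y,w\ge0$, define
\begin{align}
\label{eq:f}
f(y)=\ell(\min\{y,y^*\})+m,\qquad h(w)=\frac{f(w^{n-1})}{n-1+nm},\qquad E^*=\int_0^1h(w)\dd w.
\end{align}
The function $f$ is convex and nonnegative, equals $1+m$ at zero, and vanishes on $[y^*,\infty)$.

\begin{theorem}[Ryvkin and Wu, 2026]
\label{thm:main}
Let $\theta\ge0$, and define ${\bf v}^*$ by
\[
v_1^*=\cdots=v_{n-1}^*=\frac{1+m}{n-1+nm},\qquad v_n^*=\frac{m}{n-1+nm}.
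\]

(i) The maximum of $\E[X_\sigma]$ over all prize schedules and their symmetric equilibria is $E^*$, and it is attained under ${\bf v}^*$.

(ii) The schedule ${\bf v}^*$ maximizes $W$, and $W({\bf v}^*)=2AE^*$. The inverse cost $q_L(x)=2Ax$, that is, the linear cost $e/(2A)$, is least favorable at ${\bf v}^*$.

(iii) If $\theta\le1$, then ${\bf v}^*$ has exactly one symmetric equilibrium, and all agents enter in it. If $\theta>1$, the bound is attained in an equilibrium with entry probability $\mu^*=\left(\frac{\theta+1}{2\theta}\right)^{1/(n-1)}<1$.
\end{theorem}

On $[0,y^*]$, $f(y)$ equals $1-(1+\theta)y+\theta y^2$ if $\theta\le1$ and $\theta(y^*-y)^2$ if $\theta>1$. Integrating term by term in (\ref{eq:f}) gives the closed form
\[
E^*=\begin{cases}
\dfrac{2n-1-\theta}{n(2n-1)},&\theta\le1,\\[3mm]
\dfrac{2\theta(n-1)^2\,(\mu^*)^{2n-1}}{n(2n-1)(n-1+nm)},&\theta>1,
\end{cases}
\]
which the proof will not need.

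\section{Expenditure under any loss aversion ($\theta\ge0$)}
\label{sec:expenditure}

\subsection{Two rescalings}

The first lemma compares rank $r$ with rank $n-1$. It holds for any strategy used by all agents, whether or not it is an equilibrium. We write $Y_r$ for an agent's probability of missing the top $r$, evaluated at her random action. To define $Y_r$ when she stays out, we place the nonparticipants in the last ranks in random order; this has no effect on payoffs.

\begin{lemma}[Rescaling the rank]
\label{lem:rank}
Let $g:[0,\infty)\to[0,\infty)$ be convex and zero on $[1,\infty)$. For every strategy $\sigma$ and every $r<n$,
\[
\E[g(Y_r)]\le\frac{r}{n-1}\int_0^1g(w^{n-1})\dd w.
\]
\end{lemma}

The second lemma supplies the function $g$. It bounds the benefit $\ell+t$ in a contest with prizes $1+t$ and $t$ by a scaled-down copy of $f$.

\begin{lemma}[Rescaling the bottom prize]
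\label{lem:prize}
For $t\in[0,m]$, let $\kappa=\frac{1+t}{1+m}$ and $g_t(y)=\kappa f(y/\kappa)$. Then $g_t$ satisfies the assumptions of Lemma \ref{lem:rank}, and
\begin{align}
\label{eq:majorant}
\ell(y)+t&\le g_t(y)\quad\text{for }y\in[0,y^*],\\
\label{eq:integral}
\int_0^1g_t(w^{n-1})\dd w&\le(n-1+nt)E^*.
\end{align}
\end{lemma}

Together, the lemmas bound each layer by $E^*$ times its cost:
\begin{align}
\label{eq:layer}
\E[g_t(Y_r)]\le\frac{r}{n-1}(n-1+nt)E^*\le(r+nt)E^*.
\end{align}

\subsection{The upper bound}

It remains to divide the bottom prize among the layers.

\begin{proposition}
\label{prop:bound}
For every prize schedule ${\bf v}$ and every $\sigma\in\mathcal E({\bf v})$, $\E[X_\sigma]\le E^*$.
\end{proposition}

\begin{proof}
Let $y_r=\lim_{x\downarrow0}Y_r(x)$ and $b_r=\max\{0,-\ell(y_r)\}\in[0,m]$. Letting $x\downarrow0$ in $u(x)\le\bar u$ gives $v_n-\bar u\le\sum_{r<n}d_rb_r$. Scale all the $b_r$ by a common factor to obtain $t_r\in[0,b_r]$ with $\sum_{r<n}d_rt_r=\min\{v_n,\sum_{r<n}d_rb_r\}$. Since $\bar u\ge0$,
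\begin{align}
\label{eq:split}
v_n-\bar u\le\sum_{r<n}d_rt_r\le v_n.
\end{align}

For any $x>0$, we have $\ell(Y_r(x))+t_r\le g_{t_r}(Y_r(x))$. If $Y_r(x)\le y^*$, this is (\ref{eq:majorant}). Otherwise $y^*<Y_r(x)\le y_r\le1$, so $\ell(Y_r(x))\le\ell(y_r)\le\ell(1)=0$, and the left side is at most $\ell(y_r)+b_r=0$.

Therefore, almost surely on the event $X_\sigma>0$, indifference and (\ref{eq:split}) give
\[
X_\sigma=v_n-\bar u+\sum_{r<n}d_r\ell(Y_r)\le\sum_{r<n}d_r[\ell(Y_r)+t_r]\le\sum_{r<n}d_rg_{t_r}(Y_r).
\]
The last sum is nonnegative, so it also bounds $X_\sigma$ when $X_\sigma=0$. Taking expectations and using (\ref{eq:layer}), (\ref{eq:split}), and (\ref{eq:budget}) in turn,
\[
\E[X_\sigma]\le E^*\sum_{r<n}d_r(r+nt_r)\le E^*\Big(\sum_{r<n}rd_r+nv_n\Big)=E^*.
\]
\end{proof}

\subsection{Equilibrium under optimal prizes}

Let $\mu^*=(y^*)^{1/(n-1)}$. This equals one for $\theta\le1$ and agrees with Theorem \ref{thm:main} for $\theta>1$. The function $h$ falls continuously and strictly from $v_1^*$ to zero on $[0,\mu^*]$ and is zero afterwards. Consider the strategy $\sigma^*$ in which an agent draws $U$ uniformly from $[0,1]$, enters if $U\le\mu^*$, and then spends $h(U)$. Her expenditure is $X^*=h(U)$, with mean $E^*$.

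\begin{lemma}[Attaining the bound]
\label{lem:equilibrium}
The strategy $\sigma^*$ is a symmetric equilibrium under ${\bf v}^*$. For $\theta\le1$, it is the only one.
\end{lemma}

\section{Robust design under unknown costs}
\label{sec:robust}

One more fact is needed to pass from expenditure to effort.

\begin{lemma}[Linear costs are the worst case]
\label{lem:linear}
For every $q\in\mathcal Q_A$, $\E[q(X^*)]\ge2AE^*$.
\end{lemma}

Theorem \ref{thm:main} now follows. Proposition \ref{prop:bound} and Lemma \ref{lem:equilibrium} give parts (i) and (iii). For part (ii), take any ${\bf v}$ that has a symmetric equilibrium. Since $q_L\in\mathcal Q_A$ and $\sigma^*\in\mathcal E({\bf v}^*)$, Proposition \ref{prop:bound} and Lemma \ref{lem:linear} yield
\[
W({\bf v})\le\sup_{\sigma\in\mathcal E({\bf v})}\E[q_L(X_\sigma)]\le2AE^*\le\inf_{q\in\mathcal Q_A}\E[q(X^*)]\le W({\bf v}^*).
\]
Hence ${\bf v}^*$ is optimal. For ${\bf v}={\bf v}^*$, all the inequalities are equalities, so $W({\bf v}^*)=2AE^*$ and $q_L$ attains the infimum in (\ref{eq:W}).

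\section{Conclusions}
\label{sec:conclusions}

The optimality of punishing the bottom comes down to one inequality, (\ref{eq:layer}): no two-prize layer generates more than $E^*$ per unit of budget. Rents, ties, and the entry decision need no separate treatment.

The quadratic form of $\ell$ was used only to evaluate $y^*$, $m$, and $E^*$. The same proof therefore applies to utility (\ref{eq:utility}) with any continuous convex $\ell$ such that $\ell(0)=1$ and $\ell(1)=0$. One takes $y^*$ to be the smallest minimizer of $\ell$, sets $m=-\ell(y^*)$ and $\mu^*=(y^*)^{1/(n-1)}$, and replaces the condition $\theta\le1$ by $y^*=1$. In this wider class too, the optimal bottom prize, measured in units of the prize differential, just offsets the largest loss that an agent can suffer from facing the prize lottery.

\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:rank}]
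Give the agents independent uniform labels on $[0,1]$, and let label $w$ play the action $a(w)$, where $a$ is the nonincreasing quantile function of $\sigma$. Agents who take the same action have conditionally i.i.d.\ labels. Ranking by label, smallest first, is therefore ranking by action with uniform tie-breaking. If $U$ is the agent's label and $U_{(1)}<\cdots<U_{(n-1)}$ are her rivals' labels, then $Y_r=\Pr[U_{(r)}<U\mid a(U)]$.

Write $U_{(r)}=R\,U_{(n-1)}$, with $R\in(0,1]$. Given $U_{(n-1)}$, the other rivals' labels are i.i.d.\ uniform on $[0,U_{(n-1)}]$. Hence $R$, $U_{(n-1)}$, and $U$ are independent, and $\E[R]=\E[U_{(r)}]/\E[U_{(n-1)}]=\frac{r}{n-1}$. Conditioning first on $(U,R)$ gives
\[
Y_r=\E\big[\min\{1,(U/R)^{n-1}\}\bigm|a(U)\big].
\]
By Jensen's inequality and the fact that $g$ vanishes on $[1,\infty)$,
\[
\E[g(Y_r)]\le\E\int_0^Rg\big((s/R)^{n-1}\big)\dd s=\E[R]\int_0^1g(w^{n-1})\dd w.
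\]
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lem:prize}]
Since $0<\kappa\le1$, the function $g_t$ is convex, nonnegative, and zero on $[1,\infty)$. Convexity of $f$ gives
\[
f(y)\le\kappa f(y/\kappa)+(1-\kappa)f(0)=g_t(y)+m-t,
\]
which is (\ref{eq:majorant}) because $f=\ell+m$ on $[0,y^*]$. Rescaling $w$ by $\kappa^{1/(n-1)}$ shows that the integral in (\ref{eq:integral}) equals $\kappa^{n/(n-1)}(n-1+nm)E^*$. Finally, by Bernoulli's inequality and $(n-1)(1+t)\le n-1+nt$,
\[
\kappa^{-\frac{n}{n-1}}=\Big(1+\frac{m-t}{1+t}\Big)^{\frac{n}{n-1}}\ge1+\frac{n(m-t)}{(n-1)(1+t)}\ge\frac{n-1+nm}{n-1+nt}.
\]
This proves (\ref{eq:integral}).
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lem:equilibrium}]
Under ${\bf v}^*$, utility is
\[
u(x)=\frac{m+\ell(Y_{n-1}(x))}{n-1+nm}-x.
\]
Every $x\in[0,v_1^*]$ equals $h(w)$ for some $w\in[0,\mu^*]$. Against $\sigma^*$, this expenditure is beaten by each rival with probability $w$ and tied with probability zero. Thus $Y_{n-1}(x)=w^{n-1}\le y^*$, and $u(x)=h(w)-x=0$. Staying out also yields zero, while $x>v_1^*$ yields $v_1^*-x<0$. So $\sigma^*$ is an equilibrium.

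Now let $\theta\le1$, so that $m=0$ and $\ell$ is strictly decreasing on $[0,1]$, and take any $\sigma\in\mathcal E({\bf v}^*)$. If agents stayed out with positive probability, then $\bar u=0$, but $Y_{n-1}(0)<1$ would give $u(0)>0$. So all agents enter. At an atom $x$, the function $Y_{n-1}$ would jump down immediately to the right of $x$, making a slightly higher expenditure strictly better. So the distribution function $F$ of $X_\sigma$ is continuous, $U=1-F(X_\sigma)$ is uniform, and $Y_{n-1}=U^{n-1}$. Indifference gives $X_\sigma=h(U)-\bar u$ almost surely. Since $X_\sigma\ge0$, $\bar u\ge0$, and $h(w)\to0$ as $w\to1$, we must have $\bar u=0$. Hence $\sigma=\sigma^*$.
\end{proof}

\bigskip

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Concavity and $q(0)=0$ give $q(bs)\ge bq(s)$ for $b,s\in[0,1]$. Integrating over $s$,
\begin{align}
\label{eq:initial}
\int_0^bq(x)\dd x\ge Ab^2=\int_0^b2Ax\dd x\quad\text{for all }b\in[0,1].
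\end{align}
If $n\ge3$, then $X^*\le v_1^*\le\frac1{n-1}\le\frac12$. For $x\in(0,\frac12]$, Jensen's inequality and (\ref{eq:initial}) give $q(x)\ge\frac1{2x}\int_0^{2x}q(s)\dd s\ge2Ax$. Thus $q(X^*)\ge2AX^*$.

If $n=2$, then $h$ is convex. The tail probability $\Pr[X^*>x]$ on $[0,v_1^*]$ is the inverse of $h$ restricted to $[0,\mu^*]$, so it is continuous and convex too. Apart from a possible atom at zero, $X^*$ therefore has a nonincreasing density $\rho$ on $(0,1]$. Each nonempty set $\{\rho>s\}$ is an interval starting at zero, so by Fubini's theorem and (\ref{eq:initial}),
\[
\E[q(X^*)-2AX^*]=\int_0^\infty\int_{\{\rho>s\}}[q(x)-2Ax]\dd x\dd s\ge0.
\]
In both cases, $\E[q(X^*)]\ge2A\,\E[X^*]=2AE^*$.
\end{proof}

\end{document}
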